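\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand\dm{DM^{eff}_{R}}
\newcommand\dmm{DM^{eff}_{-,R}}
\newcommand\dmle{DM^{\le 0}}
\newcommand\hi{HI}
\newcommand\mg{\mathcal{M}_R}
\newcommand\oo{\mathcal{O}}
\newcommand\uu{\mathcal{U}}
\newcommand\eu{\underline{E}}
\newcommand\z{\mathbb{Z}}
\newcommand\af{\mathbb{A}^1}
\newcommand\gm{\mathbb{G}_m}
\newcommand\nis{\mathrm{Nis}}
\newcommand\wchow{w_{Chow}}
\DeclareMathOperator\obj{Obj}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\cor{Cor}
\DeclareMathOperator\spe{Spec}
\DeclareMathOperator\trdeg{tr.deg}
\DeclareMathOperator\coker{Coker}

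\begin{document}

\title{Intersecting the dimension and slice filtrations\\ without weights or resolution of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bondarko proved that the dimension and slice filtrations on bounded above motivic complexes over a perfect field $k$ satisfy $\obj d_{\le m}\dmm\cap\obj\dmm(i)=\obj d_{\le m-i}\dmm(i)$, provided that the exponential characteristic of $k$ is invertible in $R$. We give a short proof that uses no weight structures, Chow motives, or resolution of singularities, and works for every commutative ring $R$. The main step says that a homotopy invariant sheaf with transfers that vanishes in dimensions at most $n$ is the contraction of one that vanishes in dimensions at most $n+1$. The same step gives Bondarko's statement on unbounded complexes.
\end{abstract}

\tableofcontents

\section*{Introduction}

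Voevodsky's category $\dm$ of motivic complexes over a perfect field $k$ carries two natural filtrations. The level $d_{\le m}\dm$ of the dimension filtration is generated by the motives of smooth varieties of dimension at most $m$. The level $\dm(i)$ of the slice filtration consists of $i$th Tate twists. Bondarko \cite[Proposition 2.3.3]{bon} computed their intersection inside the category $\dmm$ of bounded above complexes: if the exponential characteristic $p$ of $k$ is invertible in the coefficient ring $R$, then
\begin{equation}\label{emain}
\obj d_{\le m}\dmm\cap\obj\dmm(i)=\obj d_{\le m-i}\dmm(i)\quad\text{for all } m,i\ge 0.
\end{equation}
In this paper we prove \eqref{emain} directly from Voevodsky's basic theorems on homotopy invariant sheaves with transfers. The assumption on $p$ turns out to be unnecessary; Remark 2.3.4(3) of \cite{bon} notes that the methods of that paper do not reach this generality.

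The argument runs as follows. Call a sheaf \emph{$n$-null} if it vanishes on all smooth varieties of dimension at most $n$. A bounded above complex belongs to $d_{\le n}\dm$ exactly when it has no non-zero morphisms into shifts of $n$-null homotopy invariant sheaves; this is formal. Next, the contraction $F\mapsto F_{-1}$ is right adjoint to the Tate twist, up to a shift. So it suffices to write each $n$-null $F$ as $Q_{-1}$ with $Q$ being $(n+1)$-null. The cancellation theorem gives some $G$ with $G_{-1}\cong F$, and we obtain $Q$ by killing all sections of $G$ over varieties of dimension at most $n+1$. This does not change the contraction, because these sections have no poles: their residues would be sections of $F$ in dimension at most $n$.

Let us compare this with the proof in \cite{bon}, which is the only earlier one known to us. That proof needs Hironaka's or Gabber's theorem to generate $d_{\le m}\dm$ by Chow motives. It then uses Chow weight structures on $\dm$ and its quotients, a factorization theorem for morphisms of Chow motives from \cite{bs}, and a criterion for weight degeneracy from the theory of weight complexes. Finally, an orthogonality lemma of Ayoub and a further localization remove the weight-degenerate objects. We use none of these results. The only geometry that we add to Voevodsky's theorems is normalization and a classical lemma on valuations.

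Several of our ingredients have known sources. The expectation that contraction lowers dimension by one is Ayoub's \cite[\S4]{ay}. Sheaves generated by their sections in small dimensions were studied by Ayoub and Barbieri-Viale \cite[\S1]{abv}. Kahn and Sujatha \cite[Theorem 1]{ks} described the largest birational subsheaf of a homotopy invariant sheaf by means of divisorial valuations, and our Proposition \ref{pext} is a close relative of their theorem (see Remark \ref{rext}). The observation that every homotopy invariant sheaf is a contraction can be found in \cite[\S4]{ky}. What we add is Proposition \ref{pdeloop} and the deduction of \eqref{emain} from it.

We work over a field throughout, and do not treat the generalization to other base schemes given in \cite[\S3]{bon}.

The paper is organized as follows.

In \S\ref{sprel} we fix notation, state the results that we quote, and prove a formal lemma on null sheaves.

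In \S\ref{smain} we prove \eqref{emain}.

In \S\ref{sunb} we show that the same argument gives the other intersection result of \cite{bon} over a field, namely its Theorem 2.1.1 on unbounded complexes.

\section{Motivic complexes and null sheaves}\label{sprel}

In \S\ref{snot} we introduce notation. In \S\ref{srem} we list the standard facts that we need. In \S\ref{snull} we relate null sheaves to the dimension filtration.

\subsection{Notation and conventions}\label{snot}

We fix a perfect field $k$ and a commutative unital ring $R$.

\begin{itemize}
\item Varieties are separated and of finite type over $k$. We write $\cor(U,X)$ for the group of finite correspondences from $U$ to $X$.

\item A \emph{presheaf} is a presheaf of $R$-modules with transfers on smooth varieties. Sheaves are taken in the Nisnevich topology, and $\hi$ is the category of homotopy invariant sheaves. The \emph{contraction} of a presheaf $P$ is
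$$P_{-1}(Y)=\coker\bigl(P(Y\times\af)\to P(Y\times\gm)\bigr).$$

\item The value of a presheaf on a local ring of a smooth variety, and in particular on a function field, is the colimit of its values on the neighbourhoods of the point. It is functorial for $k$-algebra homomorphisms of such rings.

\item $\dm$ is the full subcategory of the derived category of sheaves formed by the complexes $C$ whose cohomology sheaves $H^j(C)$ lie in $\hi$. We write $\dmle$ for the class of those $C$ with $H^j(C)=0$ for $j>0$, and $\dmm$ for the subcategory of complexes with $H^j(C)=0$ for $j\gg0$. The motive of a smooth variety $X$ is $\mg(X)$.

\item For $n\in\z$, $d_{\le n}\dm$ is the localizing subcategory generated by the $\mg(X)$ with $X$ smooth and $\dim X\le n$; it is zero if $n<0$. We put $d_{\le n}\dmm=d_{\le n}\dm\cap\dmm$ (cf. Remark \ref{rmain}(1)).

\item We put $C\{i\}=C(i)[i]$, and write $C\perp C'$ if $\Hom(C,C')=0$.
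\end{itemize}

\subsection{Motivic complexes: reminder}\label{srem}

Parts 1--4 of the following proposition belong to the foundations of Voevodsky's theory. They hold over any perfect field without inverting $p$. For arbitrary coefficients and unbounded complexes see also \cite{bv} and \cite[\S1.3]{bk}.

\begin{pr}\label{pbas}
1. {\rm(\cite[\S3.2]{vtri}, \cite[Lecture 14]{mvw}.)} The category $\dm$ is tensor triangulated and compactly generated by the objects $\mg(X)$, which lie in $\dmle$. We have $\Hom(\mg(X),C[j])\cong H^j_{\nis}(X,C)$. Canonical truncations give a $t$-structure with heart $\hi$. The functor $-\{1\}$ respects coproducts and $\dmle$, and $\mg(X)\{1\}$ is a direct summand of $\mg(X\times\gm)$.

2. {\rm(\cite[Corollary 4.10]{vcan}, \cite[Proposition 4.3 and Remark 4.4]{ky}.)} The functor $-\{1\}$ is fully faithful. Its right adjoint $\Omega$ is $t$-exact, and $\Omega F\cong F_{-1}$ for $F\in\hi$.

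3. {\rm(\cite[Theorem 22.3 and Proposition 23.5]{mvw}.)} If $P$ is a homotopy invariant presheaf, then $P_{\nis}\in\hi$ and $(P_{\nis})_{-1}\cong(P_{-1})_{\nis}$.

4. {\rm(The beginning of the Gersten resolution; \cite[Theorem 24.11]{mvw}.)} Let $G\in\hi$ and let $V$ be smooth and connected. For each point $v\in V$ of codimension one there is an exact sequence
$$0\to G(\oo_{V,v})\to G(k(V))\to G_{-1}(k(v)).$$
Moreover, $G(V)$ embeds into $G(k(V))$ as the intersection of all these subgroups $G(\oo_{V,v})$.

5. {\rm(\cite[Theorem A.1]{ajs}.)} Let $S$ be a set of compact objects in a triangulated category with coproducts. Let $\uu$ be the smallest class containing $S$ and $0$ that is closed under $[1]$, extensions, and coproducts. Then every object $N$ fits into a distinguished triangle $A\to N\to B\to A[1]$ with $A\in\uu$ and $\uu\perp B$.
\end{pr}

\subsection{Null sheaves and the dimension filtration}\label{snull}

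\begin{defi}
Let $n\in\z$. A presheaf $P$ is \emph{$n$-null} if $P(X)=0$ for all smooth $X$ of dimension at most $n$. For $n<0$ this is no condition.
\end{defi}

\'Etale morphisms do not raise dimension. Hence an $n$-null presheaf vanishes on the whole small Nisnevich site of each such $X$, and its sheafification is $n$-null as well.

\begin{lem}\label{lnull}
Let $n\in\z$.

1. If $F\in\hi$ is $n$-null, then $\obj d_{\le n}\dm\perp F[j]$ for all $j\in\z$.

2. Every $N\in\obj\dmm$ fits into a distinguished triangle $A\to N\to B\to A[1]$ in $\dmm$ such that $A\in\obj d_{\le n}\dmm$ and all the sheaves $H^j(B)$ are $n$-null.
\end{lem}
\begin{proof}
1. If $\dim X\le n$, then $H^j_{\nis}(X,F)=0$ for all $j$. It remains to note that the objects left orthogonal to all $F[j]$ form a localizing subcategory.

2. After a shift we may assume that $N\in\dmle$. Apply Proposition \ref{pbas}(5) to $S=\{\mg(X):\dim X\le n\}$. The class $\uu$ lies both in $d_{\le n}\dm$ and in $\dmle$. So $B\in\dmle$, that is, $H^j(B)=0$ for $j>0$. For $j\le0$ the presheaf $X\mapsto\Hom(\mg(X)[-j],B)$ is $n$-null since $\uu\perp B$, and $H^j(B)$ is its sheafification.
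\end{proof}

\section{Intersecting the two filtrations}\label{smain}

In \S\ref{sext} we show that certain sections of homotopy invariant sheaves have no poles. In \S\ref{sdeloop} we use this to present null sheaves as contractions. In \S\ref{stheo} we deduce the main theorem.

\subsection{Extending sections that come from small dimensions}\label{sext}

The following lemma goes back to Zariski (cf. \cite[Chapter VI, \S14]{zs}); we include its proof.

\begin{lem}\label{lval}
Let $V$ be a smooth connected variety, $v\in V$ a point of codimension one, and $K$ a field with $k\subset K\subset k(V)$. Then there exist a smooth connected variety $Y$ with $k(Y)=K$ and a point $y\in Y$ of codimension at most one such that $\oo_{Y,y}\subset\oo_{V,v}$.
\end{lem}
\begin{proof}
The field $K$ is finitely generated over $k$; put $d=\trdeg(K/k)$. If $K\subset\oo_{V,v}$, take the generic point of any smooth model of $K$.

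Otherwise $\oo=K\cap\oo_{V,v}$ is a discrete valuation ring of $K$, with residue field $\kappa\subset k(v)$. Elements of $\oo_{V,v}$ whose residues are algebraically independent over $\kappa$ are algebraically independent over $K$: divide a relation by a coefficient of least valuation and reduce it. Hence $\trdeg(k(v)/\kappa)\le\dim V-d$. Since $\trdeg(k(v)/k)=\dim V-1$, we obtain $\trdeg(\kappa/k)\ge d-1$.

Choose a finitely generated $k$-algebra $\Lambda\subset\oo$ with fraction field $K$ that contains $d-1$ elements whose residues are algebraically independent over $k$. We may replace $\Lambda$ by its normalization, which still lies in $\oo$. The centre $y$ of $\oo$ on $\spe\Lambda$ is not the generic point, and its closure has dimension at least $d-1$. So $y$ has codimension one. As $k$ is perfect, $y$ lies in the smooth locus $Y$ of $\spe\Lambda$.
\end{proof}

\begin{pr}\label{pext}
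Let $G\in\hi$ and assume that $G_{-1}$ is $n$-null. Let $X$ be smooth of dimension at most $n+1$, and let $a\in G(X)$. Then for any dense open subvariety $U$ of a smooth variety $V$ and any $\alpha\in\cor(U,X)$, the section $\alpha^*a\in G(U)$ extends to $V$.
\end{pr}
\begin{proof}
We may assume that $V$ is connected. By Proposition \ref{pbas}(4), we have to show that the image of $\alpha^*a$ in $G(k(V))$ lies in $G(\oo_{V,v})$ for each $v\in V$ of codimension one. So we are free to shrink $U$, and to remove from $V$ a closed subset of codimension at least two.

Suppose first that $\alpha$ is a morphism $f\colon U\to X$. Let $K\subset k(V)$ be the residue field of $X$ at the image of the generic point of $U$; thus $\trdeg(K/k)\le n+1$. The image of $f^*a$ in $G(k(V))$ comes from $G(K)$. Given $v$, choose $Y$ and $y$ as in Lemma \ref{lval}. We claim that $G(\oo_{Y,y})=G(K)$. This is clear if $y$ is the generic point. Otherwise $k(y)$ is the function field of a smooth variety of dimension at most $n$; so $G_{-1}(k(y))=0$, and the claim follows from Proposition \ref{pbas}(4). Since $\oo_{Y,y}\subset\oo_{V,v}$, the image of $G(K)$ lies in $G(\oo_{V,v})$, as required.

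In general, by linearity we may assume that $\alpha=[W]$, where $W\subset U\times X$ is integral, and finite and surjective over $U$. Let $\pi\colon V'\to V$ be the normalization of $V$ in $k(W)$; this morphism is finite and surjective. The non-smooth locus of $V'$ has codimension at least two. After removing its image from $V$ and $U$, we may assume that $V'$ is smooth. The transposed graph of $\pi$ is then an element ${}^t\pi\in\cor(V,V')$, and it restricts to ${}^t\pi_U\in\cor(U,U')$, where $U'=\pi^{-1}(U)$.

Now $U'$ is the normalization of $W$, so it comes with a morphism $f\colon U'\to X$. We have $\alpha=f\circ{}^t\pi_U$ because $U'\to W$ is finite and birational. By the first case, $f^*a$ extends to some $b\in G(V')$. Then $({}^t\pi)^*b\in G(V)$ extends $\alpha^*a$.
\end{proof}

\begin{rema}\label{rext}
The two cases of this proof correspond to the rules relating residues to pullbacks and to transfers in Rost's cycle modules \cite[\S1]{rost}; cf. \cite[Lemma 4.2]{ky}. In the language of \cite{ks}, the section $a$ is unramified, and so it belongs to the largest birational subsheaf of $G$. We gave a direct argument in order not to rely on these theories.
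\end{rema}

\subsection{Null sheaves as contractions}\label{sdeloop}

\begin{pr}\label{pdeloop}
Let $n\in\z$ and let $F\in\hi$ be $n$-null. Then $F\cong Q_{-1}$ for some $(n+1)$-null $Q\in\hi$.
\end{pr}
\begin{proof}
Put $G=H^0(F\{1\})$. By Proposition \ref{pbas}(2),
$$G_{-1}\cong H^0(\Omega(F\{1\}))\cong F.$$
For a smooth $U$ let $P(U)\subset G(U)$ be the submodule spanned by all $\alpha^*a$, where $X$ is smooth of dimension at most $n+1$, $a\in G(X)$, and $\alpha\in\cor(U,X)$. Then $P$ is a subpresheaf of $G$, and the quotient presheaf $G/P$ is $(n+1)$-null. It is also homotopy invariant, since the map $(G/P)(Y)\to(G/P)(Y\times\af)$ is surjective and has a left inverse.

By Proposition \ref{pext}, $P(Y\times\gm)$ lies in the image of $G(Y\times\af)$ for every smooth $Y$. Hence $(G/P)_{-1}=G_{-1}\cong F$. By Proposition \ref{pbas}(3), the sheaf $Q=(G/P)_{\nis}$ has the required properties.
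\end{proof}

\subsection{The main theorem}\label{stheo}

\begin{theo}\label{tmain}
Let $k$ be a perfect field, $R$ a commutative ring, and $m,i\ge0$. Let $N$ be an object of $\dm$ such that $N(i)\in\obj d_{\le m}\dm$. Then the following hold.

1. $N\perp F[j]$ for every $(m-i)$-null $F\in\hi$ and every $j\in\z$.

2. If $N(i)$ is bounded above, then $N\in\obj d_{\le m-i}\dmm$.

Consequently, $\obj d_{\le m}\dmm\cap\obj\dmm(i)=\obj d_{\le m-i}\dmm(i)$.
\end{theo}
\begin{proof}
1. Applying Proposition \ref{pdeloop} $i$ times, we find an $m$-null $Q\in\hi$ with $\Omega^iQ\cong F$. By adjunction and Lemma \ref{lnull}(1),
$$\Hom(N,F[j])\cong\Hom(N\{i\},Q[j])=0.$$

2. The complex $N\cong\Omega^i(N\{i\})$ is bounded above by Proposition \ref{pbas}(2). Take the triangle $A\to N\to B\to A[1]$ given by Lemma \ref{lnull}(2) for $n=m-i$. Suppose that $B\ne0$, and let $F=H^j(B)$ be its highest non-zero cohomology sheaf. The truncation morphism $B\to F[-j]$ is non-zero. But $F$ is $(m-i)$-null, so $N\perp F[-j]$ by assertion 1 and $A[1]\perp F[-j]$ by Lemma \ref{lnull}(1). Hence $B\perp F[-j]$, a contradiction. Thus $B=0$ and $N\cong A$.

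Assertion 2 gives the inclusion $\subset$ in the final equality. The opposite inclusion holds because the twist respects coproducts and bounded above complexes, and $\mg(X)\{i\}$ is a direct summand of $\mg(X\times\gm^i)$.
\end{proof}

\begin{rema}\label{rmain}
1. One can also define the dimension filtration inside $\dmm$, as in \cite[Remark 2.3.4(1)]{bon}. Let $\mathcal{D}_n$ be the smallest strictly full triangulated subcategory of $\dmm$ that contains the $\mg(X)$ with $\dim X\le n$ and is closed under those coproducts that exist in $\dmm$. Then $\mathcal{D}_n=d_{\le n}\dmm$, so the theorem covers this definition too.

Indeed, the summands of a coproduct in $\dmm$ are retracts of it, and hence are uniformly bounded above. So this coproduct is also their coproduct in $\dm$, which gives $\mathcal{D}_n\subset d_{\le n}\dmm$. Conversely, the proof of assertion 2 with $i=0$ shows that each object of $d_{\le n}\dmm$ lies in a shift of the class $\uu$ from the proof of Lemma \ref{lnull}(2), and $\uu\subset\obj\mathcal{D}_n$.

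2. Compact objects of $\dm$ are bounded above. So if the object $N$ of the theorem is compact, then it lies in $d_{\le m-i}\dm$. By \cite[Lemma 4.4.5]{nee}, it then belongs to the thick subcategory generated by the $\mg(X)$ with $\dim X\le m-i$. Thus the theorem holds for geometric motives as well.
\end{rema}

\section{A complement on unbounded complexes}\label{sunb}

This section is not needed for \eqref{emain}. Like \cite{bon}, we do not claim the analogue of that equality for arbitrary unbounded complexes. In \S\ref{sorth} we prove a substitute for it, and in \S\ref{swei} we translate this substitute into the language of weights.

We fix $m,i\ge0$, put $\eu=d_{\le m-i}\dm(i)$, and write $l\colon\dm\to\dm/\eu$ for the Verdier localization.

\subsection{An orthogonality statement}\label{sorth}

\begin{pr}\label{porth}
If $M\in\obj d_{\le m}\dm\cap\obj\dm(i)$ and $C\in\obj\dmm$, then $l(M)\perp l(C)$.
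\end{pr}
\begin{proof}
Write $M=N\{i\}$ and $n=m-i$. The complex $\Omega^iC$ is bounded above; let $A\to\Omega^iC\to B\to A[1]$ be the triangle given by Lemma \ref{lnull}(2).

The Nisnevich cohomological dimension of a smooth variety $X$ is at most $\dim X$. So for fixed $X$ and $j$ the map $H^j_{\nis}(X,B)\to H^j_{\nis}(X,\tau^{\ge-r}B)$ is bijective for $r\gg0$. Therefore $B$ is the homotopy limit of its truncations $\tau^{\ge-r}B$. Each of these is a finite extension of shifts of $n$-null sheaves. Hence Theorem \ref{tmain}(1) and Lemma \ref{lnull}(1) give $N\perp B$ and $\obj d_{\le n}\dm\perp B$.

Let $C'$ be a cone of the morphism $A\{i\}\to C$ adjoint to $A\to\Omega^iC$. Then $l(C')\cong l(C)$, and $\Omega^iC'\cong B$ by Proposition \ref{pbas}(2). By adjunction, $M\perp C'$ and $\obj\eu\perp C'$. The second relation implies that morphisms into $C'$ are not changed by $l$ (see \cite[Lemma 9.1.5]{nee}). So $\Hom(l(M),l(C))\cong\Hom(M,C')=0$.
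\end{proof}

\subsection{The formulation in terms of Chow weights}\label{swei}

Assume now that $p$ is invertible in $R$. We recall what the terms in \cite[Theorem 2.1.1]{bon} mean. The objects of non-negative weight for the Chow weight structure $\wchow$ form the smallest class that contains the motives of smooth projective varieties and is closed under $[1]$, extensions, and coproducts. The shifts of these objects are called \emph{$\wchow$-bounded below}. In $\dm/\eu$, the objects of weight $\ge r$ are the retracts of the images of objects of weight $\ge r$, and their left orthogonal consists of the objects of weight $\le r-1$. An object is \emph{right weight-degenerate} if it has weight $\le r$ for every $r$.

\begin{coro}[{\cite[Theorem 2.1.1]{bon}}]
Let $M\in\obj d_{\le m}\dm\cap\obj\dm(i)$. Then $l(M)$ is right weight-degenerate. If $M$ is $\wchow$-bounded below, then $M\in\obj\eu$.
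\end{coro}
\begin{proof}
The class $\dmle$ contains all $\mg(X)$ and is closed under $[1]$, extensions, and coproducts. Hence every $\wchow$-bounded below object lies in $\dmm$. The first assertion now follows from Proposition \ref{porth}, and the second from Theorem \ref{tmain}(2).
\end{proof}

\begin{thebibliography}{MVW06}

\bibitem[AJS03]{ajs} L. Alonso Tarr\'{\i}o, A. Jerem\'{\i}as L\'opez, M.J. Souto Salorio, Construction of $t$-structures and equivalences of derived categories, Trans. Amer. Math. Soc. 355 (2003), 2523--2543.

\bibitem[Ayo17]{ay} J. Ayoub, Motives and algebraic cycles: a selection of conjectures and open questions, in: Hodge theory and $L^2$-analysis, Adv. Lect. Math. 39, International Press, 2017.

\bibitem[ABV09]{abv} J. Ayoub, L. Barbieri-Viale, 1-motivic sheaves and the Albanese functor, J. Pure Appl. Algebra 213 (2009), 809--839.

\bibitem[BeV08]{bv} A. Beilinson, V. Vologodsky, A DG guide to Voevodsky's motives, Geom. Funct. Anal. 17 (2008), 1709--1787.

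\bibitem[Bon16]{bon} M.V. Bondarko, Intersecting the dimension and slice filtrations for (relative) motivic categories, arXiv:1603.09330. Our references follow the numbering of the preprint.

\bibitem[BoK18]{bk} M.V. Bondarko, D.Z. Kumallagov, On Chow weight structures without projectivity and resolution of singularities, Algebra i Analiz 30 (2018), no. 5, 57--83; arXiv:1711.08454.

\bibitem[BoS14]{bs} M.V. Bondarko, V.A. Sosnilo, Detecting effectivity of motives, their weights, connectivity, and dimension via Chow-weight (co)homology: a ``mixed motivic decomposition of the diagonal'', arXiv:1411.6354.

\bibitem[KaS17]{ks} B. Kahn, R. Sujatha, Birational motives, II: Triangulated birational motives, Int. Math. Res. Not. 2017; arXiv:1506.08385.

\bibitem[KaY13]{ky} B. Kahn, T. Yamazaki, Voevodsky's motives and Weil reciprocity, Duke Math. J. 162 (2013), 2751--2796; arXiv:1108.2764.

\bibitem[MVW06]{mvw} C. Mazza, V. Voevodsky, C. Weibel, Lecture notes on motivic cohomology, Clay Mathematics Monographs 2, Amer. Math. Soc., 2006.

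\bibitem[Nee01]{nee} A. Neeman, Triangulated categories, Ann. of Math. Studies 148, Princeton University Press, 2001.

\bibitem[Ros96]{rost} M. Rost, Chow groups with coefficients, Doc. Math. 1 (1996), 319--393.

\bibitem[Voe00]{vtri} V. Voevodsky, Triangulated categories of motives over a field, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Studies 143, Princeton University Press, 2000, 188--238.

\bibitem[Voe10]{vcan} V. Voevodsky, Cancellation theorem, Doc. Math., Extra volume: Andrei A. Suslin's sixtieth birthday (2010), 671--685.

\bibitem[ZaS60]{zs} O. Zariski, P. Samuel, Commutative algebra, Vol. II, Van Nostrand, 1960.

\end{thebibliography}

\end{document}
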